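\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\allowdisplaybreaks[1]

\begin{document}
\title{Capacity of Classical-Quantum Channels with Constrained Adversarial State}
\author{Claude}
\date{Autonomous unpublished manuscript}
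\maketitle

\begin{abstract}
We determine the capacity, without shared randomness, of an arbitrarily varying channel (AVC) with classical input and quantum output when both the sender and the jammer have a cost budget. The formula is single-letter, and it holds even if the jammer entangles its inputs across the block. It extends the 1988 theorem of Csisz\'ar and Narayan to quantum outputs and, like that theorem, excludes one critical value of the jammer's budget. The receiver first decodes to a list of constant size, using a joint measurement of exponentially many noncommuting observables. It then finds the true message by checking a few channel uses that it has set aside. We also find the capacity of a beam splitter of transmissivity $\eta$ whose second port is held by an energy-limited quantum jammer. It equals the thermal-noise capacity below a threshold and is zero above it. At the threshold, the received jamming energy exceeds the received signal energy by $\max\{2\eta-1,0\}$ photons per use.
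\end{abstract}

\section{Introduction}\label{sec:introduction}

A communication link may have to operate in the presence of a jammer who knows the code and can change the channel from one symbol to the next. The standard model for this situation is the arbitrarily varying channel (AVC) \cite{BBT60}. If the jammer is unconstrained, the capacity is either zero or the same as with shared randomness \cite{Ahl78}, because any positive rate suffices to send a short header that selects a code at random. A real jammer has a budget, and then the header argument fails: the jammer can spend far more than its average budget on the header. Csisz\'ar and Narayan solved the constrained problem by a different method, for discrete channels in \cite{CN88} and for Gaussian channels in \cite{CN91}. In the discrete case the sender must use an input distribution that the jammer cannot afford to imitate, and the capacity can lie strictly between zero and the random coding capacity.

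For channels with quantum outputs, the header argument has been carried out for classical inputs \cite{AB07}, quantum inputs \cite{ABBN13}, and quantum jammers \cite{BDNW18}, in each case without a budget. The method of Csisz\'ar and Narayan has resisted such an extension. The recent survey \cite{CDS26} reports that only random coding and header-based (``weak deterministic'') techniques are known to achieve capacity for classical-quantum AVCs. The difficulty is that the decoder of \cite{CN88} compares the received sequence with every pair of codewords. A quantum receiver has no such sequence, and measuring letter by letter to obtain one generally loses rate. The gap matters in particular for optical links, where an energy budget is part of the model. These have been studied under semi-classical jamming in \cite{NS25}, and with correlated or entangled light as a defense in \cite{NS26a,NS26b}.

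This paper solves the constrained problem for a finite input alphabet, a quantum output, and a jammer who may use any entangled state within its budget $\Lambda$. Let $\Lambda_0(P)$ be the least cost of symmetrizing the channel under input distribution $P$. We show that the capacity is the worst-case Holevo information, maximized over the affordable $P$ with $\Lambda_0(P)\ge\Lambda$ (Theorem~\ref{thm:main}). We then treat a beam splitter on which the sender, too, may use arbitrary quantum states (Theorem~\ref{thm:bosonic}). On the classical Gaussian channel, the jammer wins once its received power matches that of the sender \cite{CN91}. On a beam splitter with transmissivity $\eta>1/2$ it needs $2\eta-1$ additional received photons per use. The sender enforces this margin, at no cost in rate, by placing rare photon-number states in its codewords. In both theorems the case in which $\Lambda$ is exactly at the threshold is not settled; it is also left open in \cite{CN88}.

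Our starting point is an idea used by Kosut and Kliewer for networks with adversarial state \cite[Sec.~IX]{KK14}. They operate a symmetrizable AVC at up to its random coding capacity by decoding it to a short list \cite{Hughes97}, and they resolve the list with a hash of negligible rate that travels over another link. (Lists and hashes are also combined in \cite{Guruswami03,Langberg04}, and classical list decoding under state constraints is studied in \cite{SG12}.) This separates achieving the rate from defeating the imitation, and only the second task depends on symmetrizability. To use the idea here we must overcome two obstacles. First, there is no other link. We let a constant number of letters of the codeword serve as the hash. The receiver chooses their positions privately, so the jammer cannot concentrate its budget on them. Second, the tests for different codewords do not commute, so it is not clear that a list can be measured at all. We prove that it can.

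The second step is related to the known fact that a fixed number of macroscopic observables can be measured together approximately \cite{Poulin05,Ogata13}. We need this for exponentially many observables. Measuring in random order is a device we take from the literature on quantum OR tests (see \cite{WB24}), and privately sampled positions are familiar from quantum key distribution \cite{BF10}.

Sec.~\ref{sec:model} defines the model. Sec.~\ref{sec:concentration} proves a concentration bound that holds against entangled jammers. Sec.~\ref{sec:joint} constructs the joint measurement, which Sec.~\ref{sec:list} turns into a list decoder. Sec.~\ref{sec:comparison} gives the test that decides between two list entries. The capacity theorem is proved in Sec.~\ref{sec:capacity} and applied to the beam splitter in Sec.~\ref{sec:bosonic}. Sec.~\ref{sec:conclusion} contains closing remarks.

\section{Model}\label{sec:model}

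The channel consists of a finite input alphabet $\calX$, separable Hilbert spaces $J$ and $B$ for the jammer and the receiver, and for each $x\in\calX$ a completely positive trace-preserving map $\calW_x$ from states on $J$ to states on $B$. The jammer knows the code but not the message. If the sender transmits $x^n$ and the jammer prepares a state $\sigma$ on $J^{\otimes n}$, the receiver obtains $\calW_{x^n}(\sigma)$, where $\calW_{x^n}=\calW_{x_1}\otimes\cdots\otimes\calW_{x_n}$.

The sender has a cost function $c:\calX\to[0,\infty)$ and a budget $\Gamma>\min_x c(x)$. The jammer has a cost observable $L$ and a budget $\Lambda>0$. We assume that $L$ has an orthonormal eigenbasis, that its least eigenvalue is $0$, and that $\tr e^{-\beta L}<\infty$ for some $\beta>0$. This covers finite-dimensional jammers as well as the photon number of an optical mode. The usual classical-quantum AVC with outputs $\rho_{x,s}$ is the case $\calW_x(\sigma)=\sum_s\langle s|\sigma|s\rangle\rho_{x,s}$ with $L$ diagonal.

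\emph{Notation:} Logarithms are natural and $[k]=\{1,\ldots,k\}$. We write $\|\cdot\|$ for the operator norm, $\calW^*$ for the adjoint of $\calW$, $O^{(i)}$ for an operator $O$ acting on the $i$th tensor factor, and $\ind\{H\ge a\}$ for a spectral projector of $H$. Let $c(P)=\sum_xP(x)c(x)$. A sequence is \emph{$\gamma$-typical} for $P$ if its type is within $\ell_1$ distance $\gamma$ of $P$. Let $L_n=\sum_{i=1}^nL^{(i)}$, and let $J_n(\Lambda)$ be the subspace on which $L_n\le n\Lambda$. Let $J_n^b(\Lambda)\supseteq J_n(\Lambda)$ be defined in the same way with $\min\{L,b\}$ in place of $L$.

The assumption on $L$ gives
\beq\label{eq:dimension}
\log\dim J_n(\Lambda)\le n\big(\beta\Lambda+\log\tr e^{-\beta L}\big)=O(n).
\eeq
It also makes $\calS(\Lambda)=\{\sigma:\tr L\sigma\le\Lambda\}$ compact in trace norm. Indeed, this set of states is closed, and each member has weight at most $\Lambda/b$ outside the finite-dimensional space on which $L\le b$.

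A blocklength-$n$ code consists of codewords $x_1^n,\ldots,x_M^n$, each of total cost at most $n\Gamma$, and a positive operator-valued measure (POVM) $(D_m)_{m\in[M]}$ on $B^{\otimes n}$. A jammer state is \emph{admissible} if it is supported on $J_n(\Lambda)$. The probability of error is
\beq
\max_{\sigma\text{ admissible}}\ \frac1M\sum_{m=1}^M\tr\big[(\Id-D_m)\calW_{x_m^n}(\sigma)\big].
\eeq

\begin{definition}
The capacity $C(\Gamma,\Lambda)$ is the supremum of $\liminf\frac1n\log M$ over sequences of codes whose probability of error tends to $0$.
\end{definition}

Let $\chi(P,\sigma)$ be the Holevo information of the ensemble $\{P(x),\calW_x(\sigma)\}$, and let
\beq
I(P,\Lambda)=\min_{\sigma\in\calS(\Lambda)}\chi(P,\sigma).
\eeq
The function $\chi$ takes values in $[0,\log|\calX|]$. It is concave and continuous in $P$, and convex and lower semicontinuous in $\sigma$. Hence $I$ is concave and upper semicontinuous in $P$. It is convex in $\Lambda$, and so continuous for $\Lambda>0$.

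\begin{definition}
A \emph{symmetrizer} is a family of states $(\sigma_x)_{x\in\calX}$ on $J$, each of finite cost, such that
\beq\label{eq:symmetrizer}
\calW_x(\sigma_{x'})=\calW_{x'}(\sigma_x)\quad\text{for all }x,x'\in\calX.
\eeq
Let $\Lambda_0(P)$ be the infimum of $\sum_xP(x)\tr L\sigma_x$ over all symmetrizers, or $\infty$ if there is none.
\end{definition}

As an infimum of linear functions, $\Lambda_0$ is concave and upper semicontinuous. Note that \eqref{eq:symmetrizer} is required also for letters with $P(x)=0$.

We will use the matrix Chernoff bound in the following form.

\begin{lemma}[{\cite[Theorem 5.1.1]{Tropp15}}]\label{lemma:chernoff}
Let $Z_1,Z_2,\ldots$ be finitely many independent random $D\times D$ matrices with $0\le Z_m\le\kappa\Id$. For every $\theta>0$,
\beq
\bbE\Big\|\sum_mZ_m\Big\|\le\frac{e^\theta-1}{\theta}\Big\|\sum_m\bbE Z_m\Big\|+\frac{\kappa\log D}{\theta}.
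\eeq
\end{lemma}

\section{Entangled State Concentration Lemma}\label{sec:concentration}

Measurements on different channel uses need not give independent outcomes when the jammer's state is entangled. The next lemma shows that a single-letter lower bound on the mean still holds for the empirical average. It also allows the cost to be truncated, which we need in order to sample an unbounded cost.

\begin{lemma}\label{lemma:concentration}
Let $P$ be a distribution of full support on a finite set. For each $t$ in this set, fix a POVM on $J$ with outcomes in $[-z,z]$, whose mean outcome in state $\sigma$ is $\tr A_t\sigma$. Suppose that
\beq\label{eq:mean_assumption}
\sum_tP(t)\tr A_t\sigma_t\ge a\quad\text{whenever}\quad\sum_tP(t)\tr L\sigma_t\le\Lambda.
\eeq
Then for every $\eps>0$ there exist $b,\gamma>0$ with the following property. If $t^n$ is $\gamma$-typical, and the POVMs $t_1,\ldots,t_n$ are applied to the factors of a state supported on $J_n^b(\Lambda+\gamma)$, then their outcomes satisfy
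\beq
\Pr\Big(\sum_{i=1}^nZ_i\le n(a-\eps)\Big)\le e^{-\gamma n}.
\eeq
\end{lemma}

\begin{IEEEproof}
The infimum of the first sum in \eqref{eq:mean_assumption} is a finite, convex, nonincreasing function of the budget on $[0,\infty)$. Let $-\lambda\le0$ be a subgradient at $\Lambda$. Let $a_t$ be the infimum of $\tr(A_t+\lambda L)\sigma$ over states of finite cost. Then $|a_t|\le z$ and
\beq\label{eq:lagrange}
\sum_tP(t)a_t\ge a+\lambda\Lambda.
\eeq
Write $L^b=\min\{L,b\}$. We claim that for large $b$,
\beq\label{eq:truncated}
A_t+\lambda L^b\ge(a_t-\eps/4)\Id\quad\text{for all }t.
\eeq
If $\lambda=0$ this holds because states of finite cost are dense. Otherwise, split a unit vector as $\psi=\psi_1+\psi_2$ according to $L\le b$ and $L>b$. The definition of $a_t$, applied to $\psi_1$, and the bound $\|A_t-a_t\Id\|\le2z$ give
\beq
\langle\psi|(A_t-a_t\Id+\lambda L^b)|\psi\rangle\ge\lambda b\|\psi_2\|^2-6z\|\psi_2\|\ge-\frac{9z^2}{\lambda b},
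\eeq
which proves the claim.

Choose $\theta>0$ with $\theta z\le1$ and $\theta z^2\le\eps/4$. Let $F_t\ge0$ be the operator whose expectation is $\bbE e^{-\theta Z}$ for the $t$th POVM. We have $e^y\le1+y+y^2$ for $|y|\le1$, and $1+y\le e^y$ for all $y$. Together with \eqref{eq:truncated}, these give
\beq
F_t\le(1+\theta^2z^2)\Id-\theta A_t\le\exp\big(\theta(\lambda L^b-a_t+\eps/2)\big).
\eeq
Tensor products preserve the order of positive operators. Thus, by Markov's inequality and \eqref{eq:lagrange}, the probability in question is at most
\beq
\exp\Big(\theta\Big[n(a-\eps)+\lambda n(\Lambda+\gamma)-\sum_ia_{t_i}+\frac{n\eps}2\Big]\Big)
\le\exp\Big(n\theta\Big[(\lambda+z)\gamma-\frac\eps2\Big]\Big).
\eeq
It remains to choose $\gamma$ with $(\lambda+z)\gamma\le\eps/4$ and $\gamma\le\theta\eps/4$.
\end{IEEEproof}

\section{Joint Measurement Lemma}\label{sec:joint}

Suppose that a family of projectors sums to at most $K\Id$. If they commute, we can measure them all, and at most $K$ will accept. Without commutativity no comparable measurement need exist, as two mutually unbiased bases show. The following lemma provides one when the projectors are threshold tests of empirical averages. The number $M$ of tests is unrestricted.

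\begin{lemma}\label{lemma:joint}
Fix a real number $a$ and $z,K,\delta>0$. There is an integer $\ell$ such that the following holds for all large $N$, uniformly in $M$. For $m\in[M]$ let
\beq
H_m=\frac1N\sum_{i=1}^Nh_{m,i}^{(i)},\qquad T_m=\ind\{H_m\ge a\},
\eeq
where the $h_{m,i}$ are Hermitian with $\|h_{m,i}\|\le z$. If $\sum_mT_m\le K\Id$, then there is a POVM whose outcome is a list of at most $\ell$ elements of $[M]$, such that for every $m$ and every state $\rho$,
\beq\label{eq:joint_conclusion}
\Pr(m\text{ is not on the list})\le\tr\big[\rho\,\ind\{H_m<a+1\}\big]+\delta.
\eeq
\end{lemma}

\begin{IEEEproof}
We may assume $M\ge2$. Let $\varphi$ be the continuous function that equals $0$ on $(-\infty,a+\frac12]$, equals $\pi/2$ on $[a+1,\infty)$, and is linear in between. Its Lipschitz constant is $\pi$.

\emph{The measurement:} Test $m$ has Kraus operators $\sin\varphi(H_m)$ for acceptance and $\cos\varphi(H_m)$ for rejection. Fix an integer $t$ with $e^{-t}\le\delta/4$. In each of $tM$ rounds, draw $m$ uniformly and independently, apply test $m$, and put $m$ on the list if the test accepts. If the list ends up longer than $\ell=\lceil4tK/\delta\rceil$, replace it by the empty list. Since $\sin^2\varphi(H_m)\le T_m$, each round accepts with probability at most $K/M$. By Markov's inequality, the list is discarded with probability at most $\delta/4$.

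\emph{Disturbance by one test:} If its outcome is ignored, test $m$ acts on both states and observables as
\beq
\Phi_m(O)=\tfrac12\big(V_mOV_m^\dagger+V_m^\dagger OV_m\big),\qquad V_m=e^{i\varphi(H_m)}.
\eeq
Let $O$ be Hermitian and act on at most $r$ factors, where $N\ge4rz$. We claim that
\beq\label{eq:local}
-\frac{2\pi rz}N\|O\|\,T_m\le\Phi_m(O)-O\le\frac{2\pi rz}N\|O\|\,T_m.
\eeq
Let $H'$ be $H_m$ with the terms on those factors removed. Then $H'$ commutes with both $O$ and $H_m$, and $\|H_m-H'\|\le rz/N$. Put $W=\exp(i\varphi(H_m)-i\varphi(H'))$. It follows that $V_mOV_m^\dagger=WOW^\dagger$ and $\|W-\Id\|\le\pi rz/N$.

The projector $T'=\ind\{H'\ge a+rz/N\}$ commutes with $O$ and $W$, and $T'\le T_m$. On the kernel of $T'$, both $H'$ and $H_m$ are below $a+\frac12$, so $W$ is the identity there. Hence $WOW^\dagger-O$ is a Hermitian operator supported on the range of $T'$, of norm at most $2\pi rz\|O\|/N$. The same holds for $W^\dagger OW-O$, which proves \eqref{eq:local}.

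\emph{Disturbance by all tests:} Fix $m$, and let $\Psi=\frac1{M-1}\sum_{m'\ne m}\Phi_{m'}$. Summing \eqref{eq:local} over $m'$ and using $\sum_{m'}T_{m'}\le K\Id$ gives
\beq
\|\Psi(O)-O\|\le\frac{2\pi rzK}{N(M-1)}\|O\|.
\eeq
Since $\Psi$ is a contraction in operator norm, a telescoping sum yields
\beq\label{eq:drift}
\|\Psi^j(O)-O\|\le\frac{4\pi rzKt}N\|O\|\quad\text{for all }j\le tM.
\eeq
Choose a polynomial $p$ within $\delta/8$ of $\sin^2\varphi$ on $[-z,z]$, and let $r$ be its degree. For $q\le r$, the power $H_m^q$ is an average of Hermitian operators that each act on at most $r$ factors and have norm at most $z^q$. So \eqref{eq:drift} gives $\|\Psi^j(p(H_m))-p(H_m)\|=O(1/N)$, with a constant depending only on $a,z,K,\delta$. For large $N$ we conclude that
\beq\label{eq:preserved}
\big\|\Psi^j\big(\sin^2\varphi(H_m)\big)-\sin^2\varphi(H_m)\big\|\le\delta/2\quad\text{for all }j\le tM.
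\eeq

\emph{Probability of a miss:} Index $m$ is never drawn with probability at most $e^{-t}\le\delta/4$. Conditioned on its first being drawn in round $j+1$, the state entering that round is $\Psi^j(\rho)$. By \eqref{eq:preserved}, the test then accepts with probability at least $\tr[\rho\,\ind\{H_m\ge a+1\}]-\delta/2$. Adding the probability that the list is discarded proves \eqref{eq:joint_conclusion}.
\end{IEEEproof}

\section{List Decoding}\label{sec:list}

To apply Lemma~\ref{lemma:joint} we need observables that play the role of the information density, for all jammer states at once. They are supplied by the following lemma, which is proved in Appendix~\ref{appendix:observables}.

\begin{lemma}\label{lemma:observables}
Let $P$ have full support and let $R<I(P,\Lambda)$. There exist integers $k,d$, a channel $\calT$ from $B$ to $\bbC^d$, and Hermitian operators $h_{x^k}$ on $(\bbC^d)^{\otimes k}$ such that, for $X^k$ drawn i.i.d.\ from $P$,
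\begin{align}
\bbE\exp(h_{X^k})&\le\Id,\label{eq:h_upper}\\
\bbE\tr\big[h_{X^k}\,\calT^{\otimes k}(\calW_{X^k}(\sigma))\big]&\ge kR+4\quad\text{whenever }\tr L_k\sigma\le k\Lambda.\label{eq:h_lower}
\end{align}
\end{lemma}

We can now show that a random codebook is decodable to a list of constant size, whether or not the channel is symmetrizable.

\begin{lemma}\label{lemma:list}
Let $P$ have full support, $0<R<I(P,\Lambda)$, and $\delta>0$. There exist $\ell$ and $\gamma_0>0$ such that the following holds for all large $n$ and $n^2\le M\le e^{nR}$. Each codebook can be assigned a POVM that outputs a list of at most $\ell$ messages, so that if all letters of $X_1^n,\ldots,X_M^n$ are i.i.d.\ from $P$, then
\beq
\bbE\bigg[\max_\sigma\frac1M\sum_{m=1}^M\Pr\big(m\text{ is not on the list}\,\big|\,\calW_{X_m^n}(\sigma)\big)\bigg]\le\delta,
\eeq
where $\sigma$ ranges over states supported on $J_n(\Lambda+\gamma_0)$.
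\end{lemma}

\begin{IEEEproof}
Take $k,d,\calT,h$ from Lemma~\ref{lemma:observables}. The receiver applies $\calT$ to each output, and within this proof we absorb $\calT$ into $\calW_x$. Divide the channel uses into $N=\lfloor n/k\rfloor$ blocks of length $k$ and ignore the remainder. Let $h_{m,i}$ be the operator $h$ indexed by the $i$th block of $X_m^n$. Define $H_m$ and $T_m$ as in Lemma~\ref{lemma:joint}, with $a=kR+2$.

By \eqref{eq:h_upper}, $\bbE\exp(NH_m)\le\Id$, so $\bbE T_m\le e^{-Na}\Id$. For large $n$ we have $M\le e^{N(kR+1)}$, and hence $\|\sum_m\bbE T_m\|\le e^{-N}$. Lemma~\ref{lemma:chernoff} with $\theta=N$ gives
\beq
\bbE\Big\|\sum_mT_m\Big\|\le1+k\log d.
\eeq
So $\sum_mT_m\le K\Id$ with $K=4(1+k\log d)/\delta$, except with probability at most $\delta/4$. When this bound holds, we use the POVM of Lemma~\ref{lemma:joint} with $\delta/4$ in place of $\delta$. Otherwise we output the empty list.

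It remains to bound the first term on the right of \eqref{eq:joint_conclusion}. Consider the POVM on $J^{\otimes k}$ that draws $X^k$, applies $\calW_{X^k}$, and measures $h_{X^k}$. By \eqref{eq:h_lower}, Lemma~\ref{lemma:concentration} applies to this single POVM with cost $L_k$, budget $k\Lambda$, mean $kR+4$, and $\eps=1$. Let $\gamma$ be the resulting constant and set $\gamma_0=\gamma/(2k)$, so that $n(\Lambda+\gamma_0)\le N(k\Lambda+\gamma)$ for large $n$. Let $Z_m$ be the compression of $\calW_{X_m^n}^*(\ind\{H_m<a+1\})$ to $J_n(\Lambda+\gamma_0)$. The $Z_m$ are independent, $0\le Z_m\le\Id$, and $\|\bbE Z_m\|\le e^{-\gamma N}$. By Lemma~\ref{lemma:chernoff} with $\theta=1$ and \eqref{eq:dimension},
\beq
\bbE\Big\|\frac1M\sum_mZ_m\Big\|\le2e^{-\gamma N}+\frac{O(n)}M\to0.
\eeq
This norm is the maximum over $\sigma$ of the term in question, averaged over $m$. The expectation in the lemma is therefore at most $\delta/2+o(1)$.
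\end{IEEEproof}

\section{Pairwise Comparison Lemma}\label{sec:comparison}

The next lemma provides the analogue of a hash check. If the jammer cannot afford to symmetrize, then a randomly drawn transmitted string can be told apart from any fixed rival. The operator $Q(x^u,y^u)$ below represents the outcome that $x^u$ loses to $y^u$.

\begin{lemma}\label{lemma:comparison}
Let $P$ have full support and $\Lambda_0(P)>\Lambda$. There exist $b,\gamma>0$, a sequence $\eps_u\to0$, and operators $Q(x^u,y^u)\ge0$ on $B^{\otimes u}$ for $x^u,y^u\in\calX^u$, such that $Q(x^u,y^u)+Q(y^u,x^u)=\Id$ and
\beq
\bbE\tr\big[Q(X^u,y^u)\calW_{X^u}(\sigma)\big]\le\eps_u
\eeq
for every $y^u$ and every $\sigma$ supported on $J_u^b(\Lambda+\gamma)$. Here $X^u$ is i.i.d.\ from $P$.
\end{lemma}

\begin{IEEEproof}
The families $(\sigma_x)$ with $\sum_xP(x)\tr L\sigma_x\le\Lambda$ form a compact convex set. Map each one to the antisymmetric array $(\calW_x(\sigma_y)-\calW_y(\sigma_x))_{x,y}$, and give such arrays the inner product
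\beq
\langle\Delta,\Delta'\rangle=\sum_{x,y}P(x)P(y)\tr\Delta_{x,y}\Delta'_{x,y}.
\eeq
The image is compact and convex, and it excludes $0$ because $\Lambda_0(P)>\Lambda$. Let $\Delta$ be its element of least norm, and put $\mu=\frac12\langle\Delta,\Delta\rangle>0$. Every $\Delta'$ in the image has $\langle\Delta,\Delta'\rangle\ge2\mu$. By antisymmetry, every family in the set therefore satisfies
\beq\label{eq:separation}
\sum_yP(y)\sum_xP(x)\tr\big[\Delta_{x,y}\calW_x(\sigma_y)\big]\ge\mu.
\eeq
For each $y$, consider the POVM on $J$ that draws $X\sim P$, applies $\calW_X$, and measures the bounded observable $\Delta_{X,y}$. By \eqref{eq:separation}, Lemma~\ref{lemma:concentration} applies with $a=\eps=\mu$. Take $b,\gamma$ from that lemma.

If $x^u$ and $y^u$ are both $\gamma$-typical, measure $\sum_i\Delta_{x_i,y_i}^{(i)}$. Declare $x^u$ the winner if the result is positive and $y^u$ the winner if it is negative. If only one string is $\gamma$-typical, it wins. In all remaining cases toss a fair coin. This defines $Q$. For any $y^u$, the string $X^u$ loses with probability at most $\eps_u=e^{-\gamma u}+\Pr(X^u\text{ is not $\gamma$-typical})$, which tends to $0$.
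\end{IEEEproof}

\section{Constrained Arbitrarily Varying Channel Capacity}\label{sec:capacity}

Let $\Lambda^\star=\max\{\Lambda_0(P):c(P)\le\Gamma\}$, which may be infinite. The following is our main result.

\begin{theorem}\label{thm:main}
If $\Lambda>\Lambda^\star$, then $C(\Gamma,\Lambda)=0$. If $\Lambda<\Lambda^\star$, then
\beq\label{eq:capacity}
C(\Gamma,\Lambda)=\max_{\substack{P:\ c(P)\le\Gamma,\\ \Lambda_0(P)\ge\Lambda}}\ \ \min_{\sigma:\ \tr L\sigma\le\Lambda}\ \chi(P,\sigma).
\eeq
\end{theorem}

\begin{IEEEproof}
\emph{Achievability:} Let $\Lambda<\Lambda^\star$. Call $P$ \emph{strict} if it has full support, $c(P)<\Gamma$, and $\Lambda_0(P)>\Lambda$. A strict distribution exists. To obtain one, mix a maximizer for $\Lambda^\star$ with a small amount of a full-support distribution of cost below $\Gamma$, and use that $\Lambda_0$ is concave and nonnegative. Now mix any $P$ allowed in \eqref{eq:capacity} with a fraction $t$ of a strict distribution. The result is strict, and its value of $I$ is at least $(1-t)I(P,\Lambda)$. It therefore suffices to achieve every rate $0<R<I(P,\Lambda)$ for strict $P$.

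Fix $0<\delta<1/40$. Take $\ell$ and $\gamma_0$ from Lemma~\ref{lemma:list}, applied with a rate between $R$ and $I(P,\Lambda)$. Take $b,\gamma,\eps_u$ from Lemma~\ref{lemma:comparison}, and fix $u$ so large that
\beq\label{eq:u_choice}
\ell^2\eps_u\le\delta,\qquad\ell\exp(-2u\gamma^2/b^2)\le\delta.
\eeq
None of these constants depends on $n$. Draw $M=\lceil e^{nR}\rceil$ codewords with all letters i.i.d.\ from $P$. We write $X_m(U)$ for the restriction of codeword $m$ to a set $U$ of positions. The receiver proceeds as follows.
\begin{enumerate}
\item It picks disjoint sets $U_1,\ldots,U_\ell\subset[n]$ of size $u$ uniformly at random. Let $U_0$ be the set of remaining positions, and let $\mathbf U=(U_0,\ldots,U_\ell)$.
\item It applies to the outputs in $U_0$ the list decoder of Lemma~\ref{lemma:list} for the codebook $(X_m(U_0))_{m\in[M]}$.
\item While at least two messages remain, it compares the two smallest and removes the loser. The $j$th comparison applies the test of Lemma~\ref{lemma:comparison} to the outputs in $U_j$, using the restrictions of the two codewords to $U_j$.
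\item It outputs the remaining message, or message $1$ if the list was empty.
\end{enumerate}
Averaging over $\mathbf U$ gives a single POVM, so no randomness is shared with the sender.

\emph{Probability of error analysis:} An error requires that the true message be missing from the list or lose a comparison. For large $n$, the marginal on $U_0$ of an admissible state is supported on $J_{|U_0|}(\Lambda+\gamma_0)$. So for each $\mathbf U$, the worst-case probability of the first event has expectation at most $\delta$ over the codebook.

For a fixed codebook and fixed $\mathbf U$, the probability of the second event, averaged over messages, is $\tr F_{\mathbf U}\sigma$ for an operator $0\le F_{\mathbf U}\le\Id$ on $J^{\otimes n}$. Consider the product eigenvectors of $L_n$ that lie in $J_n(\Lambda)$ and whose restrictions to $U_1,\ldots,U_\ell$ all lie in $J_u^b(\Lambda+\gamma)$. Let $\Pi_{\mathbf U}$ project onto their span. The truncated costs of a product eigenvector in $J_n(\Lambda)$ lie in $[0,b]$ and have average at most $\Lambda$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding63}, their average over $U_j$ exceeds $\Lambda+\gamma$ with probability at most $\exp(-2u\gamma^2/b^2)$. Since $\Pi_{\mathbf U}$ is diagonal in this basis, \eqref{eq:u_choice} gives $\bbE_{\mathbf U}\tr[(\Id-\Pi_{\mathbf U})\sigma]\le\delta$ for every admissible $\sigma$. Moreover, $F_{\mathbf U}\le2\Pi_{\mathbf U}F_{\mathbf U}\Pi_{\mathbf U}+2(\Id-\Pi_{\mathbf U})$. Hence
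\beq\label{eq:sampling}
\max_{\sigma\text{ admissible}}\bbE_{\mathbf U}\tr F_{\mathbf U}\sigma\le2\,\bbE_{\mathbf U}\|\Pi_{\mathbf U}F_{\mathbf U}\Pi_{\mathbf U}\|+2\delta.
\eeq

We now bound the expectation of this norm over the codebook. Fix $\mathbf U$, and condition on the letters of all codewords in $U_0$. This fixes the list decoder. Let $E_{m'}$ be its POVM element for the event that $m'$ is on the list, so that $\sum_{m'}E_{m'}\le\ell\Id$. The event that $m$ meets $m'$ in the $j$th comparison is determined by measurements on $U_0,\ldots,U_{j-1}$, and its POVM element is at most $E_{m'}\otimes\Id$. Therefore
\beq\label{eq:union}
F_{\mathbf U}\le\frac1M\sum_{j=1}^\ell\sum_{m\ne m'}Y_j(m,m'),
\eeq
where, omitting identity factors,
\beq
Y_j(m,m')=\calW^*_{X_m(U_0)}(E_{m'})\otimes\calW^*_{X_m(U_j)}\big(Q(X_m(U_j),X_{m'}(U_j))\big).
\eeq
Each codeword occurs in \eqref{eq:union} both as the true message and as a rival. To separate these roles, let $\calA$ be a uniformly random subset of $[M]$. Then
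\beq\label{eq:decoupling}
\sum_{m\ne m'}Y_j(m,m')=4\,\bbE_{\calA}\sum_{m\in\calA}\sum_{m'\notin\calA}Y_j(m,m').
\eeq
Fix $j$ and $\calA$, and condition also on $X_{m'}(U_j)$ for all $m'\notin\calA$. The operators
\beq
Z_m=\Pi_{\mathbf U}\Big(\sum_{m'\notin\calA}Y_j(m,m')\Big)\Pi_{\mathbf U},\qquad m\in\calA,
\eeq
are now independent, because $Z_m$ depends only on $X_m(U_j)$. They satisfy $0\le Z_m\le\ell\Id$. By Lemma~\ref{lemma:comparison}, the expectation of the second tensor factor of $Y_j(m,m')$, compressed to $J_u^b(\Lambda+\gamma)$, is at most $\eps_u\Id$. The first factors are fixed and sum over $m'$ to at most $\ell\Id$. Thus $\bbE Z_m\le\ell\eps_u\Id$. Lemma~\ref{lemma:chernoff} with $\theta=1$ and \eqref{eq:dimension} give
\beq
\bbE\Big\|\sum_{m\in\calA}Z_m\Big\|\le2M\ell\eps_u+O(n).
\eeq
Combining this with \eqref{eq:u_choice}, \eqref{eq:union} and \eqref{eq:decoupling},
\beq
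\bbE\|\Pi_{\mathbf U}F_{\mathbf U}\Pi_{\mathbf U}\|\le8\ell^2\eps_u+O(n/M)\le8\delta+o(1).
\eeq
By \eqref{eq:sampling}, the expected probability of error is at most $19\delta+o(1)$.

\emph{Input constraint:} Since $c(P)<\Gamma$, the expected fraction of codewords with cost above $n\Gamma$ tends to $0$. For large $n$ there is thus a codebook for which this fraction and the probability of error sum to at most $20\delta$. Deleting these codewords leaves at least $M/2$ messages and probability of error at most $40\delta$. As $\delta$ is arbitrary, $R$ is achievable.

\emph{Converse:} This direction follows the classical argument \cite{CN88}. Take codes of rate $R>0$ with probability of error $e_n\to0$. Partition the simplex into $K_n$ cells of vanishing diameter, where $K_n$ grows so slowly that $K_ne_n\to0$ and $\log K_n=o(n)$. Keep only the codewords whose types lie in the most populated cell. The rate is asymptotically unchanged, and the probability of error still vanishes. Along a subsequence, the types of all codewords converge to one distribution $P$, with $c(P)\le\Gamma$. It suffices to show that $\Lambda_0(P)\ge\Lambda$ and $R\le I(P,\Lambda)$. A state with weight $1-o(1)$ on $J_n(\Lambda)$ is within $o(1)$ in trace norm of an admissible state, so the probability of error also vanishes under such states.

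Suppose $\Lambda_0(P)<\Lambda$, and take a symmetrizer whose average cost under $P$ is below $\Lambda$. Let the jammer draw $m'$ uniformly and send $\bigotimes_i\sigma_{x_{m',i}}$. By the weak law of large numbers, this state has weight $1-o(1)$ on $J_n(\Lambda)$. By \eqref{eq:symmetrizer}, the output $\omega_{m,m'}$ for message $m$ satisfies $\omega_{m,m'}=\omega_{m',m}$. Since $D_m+D_{m'}\le\Id$ for $m\ne m'$, the probability of correct decoding is
\beq\label{eq:symmetric_attack}
\frac1{M^2}\sum_{m,m'}\tr D_m\omega_{m,m'}\le\frac12+\frac1{2M},
\eeq
a contradiction.

Next let the jammer send $\sigma^{\otimes n}$, where $\tr L\sigma<\Lambda$. Let $\bar P_n$ be the average type of the codewords, and let $\bar\rho=\sum_x\bar P_n(x)\calW_x(\sigma)$. The Holevo information of the code is at most the average relative entropy of its outputs with respect to $\bar\rho^{\otimes n}$, which equals $n\chi(\bar P_n,\sigma)$. Fano's inequality and Holevo's bound give $R\le\chi(P,\sigma)$. By continuity of $I$ in $\Lambda$, we obtain $R\le I(P,\Lambda)$.
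\end{IEEEproof}

\section{Bosonic Channel Capacity}\label{sec:bosonic}

In this section the sender and the jammer each control one optical mode per channel use, with annihilation operators $\hat a$ and $\hat s$. The receiver obtains the mode
\beq
\sqrt\eta\,\hat a+\sqrt{1-\eta}\,\hat s,\qquad0<\eta<1.
\eeq
We write $\rho\boxplus\sigma$ for the output state when the sender's state is $\rho$ and the jammer's is $\sigma$. A codeword may be any $n$-mode state, entangled or not, supported on at most $n\Gamma$ photons. The jammer may use any $n$-mode state supported on at most $n\Lambda$ photons. Here $\Gamma,\Lambda>0$. Let $C_\eta(\Gamma,\Lambda)$ be the resulting capacity for classical messages without shared randomness. Define
\beq
G=\frac\eta{1-\eta},\qquad g(v)=(v+1)\log(v+1)-v\log v,
\eeq
and
\beq
C_{\rm th}=g\big(\eta\Gamma+(1-\eta)\Lambda\big)-g\big((1-\eta)\Lambda\big).
\eeq
It was shown in \cite{GGCH14} that $C_{\rm th}$ is the capacity, under mean input photon number $\Gamma$, when the second port carries independent thermal states of mean photon number $\Lambda$.

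\begin{theorem}\label{thm:bosonic}
\beq
C_\eta(\Gamma,\Lambda)=\begin{cases}
C_{\rm th}&\text{if }\Lambda<G\Gamma+\max\{G-1,0\}\\
0&\text{if }\Lambda>G\Gamma+\max\{G-1,0\}.
\end{cases}
\eeq
\end{theorem}

In terms of received photons, the threshold is $(1-\eta)\Lambda=\eta\Gamma+\max\{2\eta-1,0\}$. Codes made of coherent states fail as soon as $\Lambda>G\Gamma$, since the jammer can send a random codeword with its amplitudes multiplied by $\sqrt G$. So for $\eta>1/2$ they do not attain the threshold.

We prove the theorem using two lemmas. Let $\hat N$ be the photon number operator, $\nu(\sigma)=\tr\hat N\sigma$, and $\tau_v$ the thermal state of mean $v$, whose entropy is $g(v)$. The first lemma adapts the classical argument that Gaussian noise is the worst additive noise (see \cite{DC01}).

\begin{lemma}\label{lemma:constellation}
There are finitely supported, zero-mean distributions $P_k$ on coherent states, with mean photon numbers $\Gamma_k<\Gamma$, such that $\Gamma_k\to\Gamma$ and $\liminf_kI(P_k,\Lambda)\ge C_{\rm th}$.
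\end{lemma}

\begin{IEEEproof}
Let $\alpha$ be circularly symmetric complex Gaussian with $\bbE|\alpha|^2=\Gamma$. Obtain $\alpha_k$ by rounding its real and imaginary parts toward zero to multiples of $1/k$ in $[-k,k]$, and let $P_k$ be the law of $\alpha_k$. Only the last claim needs proof.

Let $\sigma_k$ attain $I(P_k,\Lambda)$, and put $\omega_k=\proj0\boxplus\sigma_k$. Pass to a subsequence that attains the limit inferior and along which $\omega_k\to\omega$ in trace norm. Then $v:=\nu(\omega)\le(1-\eta)\Lambda$. The input $|\alpha_k\rangle$ displaces $\omega_k$ by $\sqrt\eta\,\alpha_k$, which leaves its entropy $S(\omega_k)$ unchanged. By dominated convergence, the average output tends in trace norm to $\calG(\omega)$, where $\calG$ is the channel that displaces by $\sqrt\eta\,\alpha$. Entropy is continuous on sets of single-mode states with bounded mean photon number \cite{Winter16}, so the limit inferior equals $S(\calG(\omega))-S(\omega)$.

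We have $\calG(\tau_v)=\tau_{v+\eta\Gamma}$ and $\nu(\calG(\omega))=v+\eta\Gamma$. Monotonicity of relative entropy thus gives
\beq
g(v)-S(\omega)=D(\omega\|\tau_v)\ge D\big(\calG(\omega)\|\tau_{v+\eta\Gamma}\big)=g(v+\eta\Gamma)-S(\calG(\omega)).
\eeq
Hence the limit inferior is at least $g(v+\eta\Gamma)-g(v)$, which is at least $C_{\rm th}$ by concavity of $g$.
\end{IEEEproof}

The second lemma says that a jammer who can imitate the photon-number states $|j\rangle$ must spend energy even to imitate the vacuum. The amount $G-1$ is the noise of a quantum-limited amplifier \cite{Caves82}. That bound does not apply directly, because a symmetrizer need not come from a physical map. For Gaussian maps, the related question of positivity is studied in \cite{DMGH15}.

\begin{lemma}\label{lemma:fock}
For every $\delta>0$ there is an $r$ such that, if states $\sigma_0,\ldots,\sigma_r$ of finite mean photon number satisfy
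\beq\label{eq:fock_symmetry}
\proj j\boxplus\sigma_0=\proj0\boxplus\sigma_j
\eeq
for all $j\le r$, then $\nu(\sigma_0)\ge G-1-\delta$.
\end{lemma}

\begin{IEEEproof}
Suppose there is a counterexample for every $r$. Comparing mean photon numbers in \eqref{eq:fock_symmetry} gives $\nu(\sigma_j)=Gj+\nu(\sigma_0)$, so each $\sigma_j$ stays in a compact set as $r$ grows. A diagonal argument yields states that satisfy \eqref{eq:fock_symmetry} for all $j\ge0$, with $\nu(\sigma_0)\le G-1-\delta$.

Let $F_\sigma(w)=\tr[\sigma(1-w)^{\hat N}]$, which is analytic on $0<w<2$. For $0<w\le1$ and $v\ge0$,
\beq\label{eq:generating}
F_{\tau_v\boxplus\sigma}(w)=\frac1{1+\eta vw}\,F_\sigma\Big(\frac{(1-\eta)w}{1+\eta vw}\Big).
\eeq
When $\sigma$ is a coherent state this is a Gaussian integral, since $F_{\proj\alpha}(w)=e^{-w|\alpha|^2}$. It then holds for all $\sigma$, because both sides are expectations of bounded operators, and a bounded operator is determined by its expectations in coherent states.

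Now average \eqref{eq:fock_symmetry} with the thermal weights $(1-y)y^j$, where $y=v/(1+v)$. We get $\tau_v\boxplus\sigma_0=\tau_0\boxplus\tilde\sigma$, where $\tilde\sigma=\sum_j(1-y)y^j\sigma_j$. Applying \eqref{eq:generating} to both sides and rescaling $w$ gives
\beq
F_{\tilde\sigma}(w)=\frac1{1+Gvw}\,F_{\sigma_0}\Big(\frac w{1+Gvw}\Big)
\eeq
for $0<w\le1-\eta$. By analyticity this also holds at $w=1$, where $F_{\tilde\sigma}(1)=\langle0|\tilde\sigma|0\rangle$. With $s=1/(1+Gv)$, it becomes
\beq
\sum_{j\ge0}y^j\langle0|\sigma_j|0\rangle=\frac{1+(G-1)s}G\,F_{\sigma_0}(s).
\eeq
The left side is nondecreasing in $v$, and the right side tends to $1/G$ as $v\to\infty$. Hence for all $0<s<1$,
\beq
1\ge\big(1+(G-1)s\big)F_{\sigma_0}(s)\ge\big(1+(G-1)s\big)\big(1-s\,\nu(\sigma_0)\big).
\eeq
Expanding to first order as $s\to0$ gives $\nu(\sigma_0)\ge G-1$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bosonic}]
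\emph{Achievability:} Suppose $\Lambda$ is below the threshold. Take $k$ large and $\delta>0$ small, so that
\beq\label{eq:margin}
\Lambda<G\Gamma_k+\max\{G-1-\delta,0\}.
\eeq
Take $r$ from Lemma~\ref{lemma:fock}. Let the alphabet $\calX$ consist of the coherent states in the support of $P_k$ together with $|0\rangle,\ldots,|r\rangle$, and write $\rho_x$ for the state of letter $x$. With $\calW_x(\sigma)=\rho_x\boxplus\sigma$, $c(x)=\nu(\rho_x)$ and $L=\hat N$, this is a channel of the form in Sec.~\ref{sec:model}.

Any symmetrizer satisfies $\rho_x\boxplus\sigma_0=\proj0\boxplus\sigma_x$, where $0$ denotes the vacuum letter. Take mean photon numbers and average over $P_k$. The interference term vanishes because $P_k$ has zero mean, and we obtain
\beq
\sum_xP_k(x)\nu(\sigma_x)=G\Gamma_k+\nu(\sigma_0).
\eeq
By Lemma~\ref{lemma:fock} and \eqref{eq:margin}, $\Lambda_0(P_k)>\Lambda$. Theorem~\ref{thm:main}, with an input budget $\Gamma'\in(\Gamma_k,\Gamma)$, now gives codes at every rate below $I(P_k,\Lambda)$. (The photon-number states enter these codes with small frequency, through the passage to a strict distribution.)

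The photon number of each codeword has mean at most $n\Gamma'$ and variance $O(n)$. Projecting onto at most $n\Gamma$ photons and normalizing therefore changes each codeword by $o(1)$ in trace norm. Letting $k\to\infty$ and using Lemma~\ref{lemma:constellation} gives $C_\eta(\Gamma,\Lambda)\ge C_{\rm th}$.

\emph{Converse:} For $\Lambda'<\Lambda$, the state $\tau_{\Lambda'}^{\otimes n}$ is within $o(1)$ of an admissible state. Applying the result of \cite{GGCH14} and letting $\Lambda'\to\Lambda$ gives $C_\eta(\Gamma,\Lambda)\le C_{\rm th}$.

Now suppose $\Lambda$ is above the threshold. Let the jammer draw a codeword $\rho_{m'}$ uniformly. It passes each mode through the pure-loss channel of transmissivity $G$ if $G\le1$, or the quantum-limited amplifier of gain $G$ if $G>1$. On characteristic functions, either channel acts as
\beq
\hat\rho(\xi)\mapsto\hat\rho(\sqrt G\,\xi)\,e^{-|G-1|\,\|\xi\|^2/2}.
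\eeq
The output for message $m$ thus has characteristic function
\beq
\hat\rho_m(\sqrt\eta\,\xi)\,\hat\rho_{m'}(\sqrt\eta\,\xi)\,e^{-|2\eta-1|\,\|\xi\|^2/2},
\eeq
which is symmetric in $m$ and $m'$. So \eqref{eq:symmetric_attack} holds.

It remains to check the jammer's budget. Both channels are phase covariant, so they act on the joint distribution of photon counts as a classical memoryless channel. An input count $j$ produces a count with mean $Gj+\max\{G-1,0\}$ and variance at most $G|G-1|(j+1)$. The input counts sum to at most $n\Gamma$. By Chebyshev's inequality, the jammer's state has weight $1-o(1)$ on at most $n\Lambda$ photons. Hence every code with $M\ge2$ has probability of error at least $1/4-o(1)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have extended the Csisz\'ar--Narayan capacity formula to channels with quantum outputs and entangled jammers. The code decodes to a list and then checks it, with a few privately chosen channel uses in place of a side link. Since the converse uses only mixtures of product states, entanglement does not help the jammer when the input is classical, away from the critical budget. On the beam splitter, quantum inputs do help the sender: for $\eta>1/2$, rare photon-number states raise the energy needed to stop communication while leaving the rate unchanged. The behavior exactly at the threshold remains open, as does the design of efficient decoders.

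\appendices

\section{Proof of Lemma~\ref{lemma:observables}}\label{appendix:observables}

We first reduce to a finite-dimensional output. We then combine the minimax theorem with the pinching method of \cite{HP91,Hayashi02}.

\emph{Truncation:} Fix an orthonormal basis $|1\rangle,|2\rangle,\ldots$ of $B$, and let $\Pi_d$ project onto its first $d$ vectors. Let
\beq
\calT_d(\rho)=\Pi_d\rho\Pi_d+\tr[(\Id-\Pi_d)\rho]\,\proj1,
\eeq
and let $\chi_d(P,\sigma)$ be the Holevo information after $\calT_d$. It is continuous in $\sigma$. It is nondecreasing in $d$, because $\calT_d=\calT_d\circ\calT_{d+1}$. It converges to $\chi(P,\sigma)$ by monotonicity and lower semicontinuity of relative entropy. Since $\calS(\Lambda)$ is compact, the minima $I_d=\min_{\sigma\in\calS(\Lambda)}\chi_d(P,\sigma)$ converge to $I(P,\Lambda)$. Fix $d$ with $I_d>R$, and set $\calT=\calT_d$.

\emph{Minimax:} Write $x$ for $x^k$, and let $\rho_x=\calT^{\otimes k}(\calW_x(\sigma))$. Let $\calM$ be the compact convex set of families $(M_x)$ with $M_x\ge\Id/2$ and $\sum_xP^k(x)M_x\le\Id$. The function
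\beq
f(M,\sigma)=\sum_xP^k(x)\tr[\rho_x\log M_x]
\eeq
is continuous, affine in $\sigma$, and concave in $M$ by operator concavity of the logarithm. By Sion's minimax theorem \cite{Sion58},
\beq\label{eq:minimax}
\max_{M\in\calM}\inf_\sigma f(M,\sigma)=\inf_\sigma\max_{M\in\calM}f(M,\sigma),
\eeq
where $\sigma$ ranges over states with $\tr L_k\sigma\le k\Lambda$. We show that the right side is at least $kR+4$ for large $k$. Then $h_x=\log M_x$, for a maximizer on the left, satisfies \eqref{eq:h_upper} and \eqref{eq:h_lower}.

\emph{Pinching:} Fix $\sigma$, and let $\bar\rho=\sum_xP^k(x)\rho_x$. Round each eigenvalue of $\bar\rho$ up to the nearest number of the form $2^jd^{-k}$ with $j\ge0$ an integer, and call the resulting operator $\tau$. Then $\bar\rho\le\tau$, $\tr\tau\le3$, and $\tau$ has $q\le k\log_2d+2$ distinct eigenvalues. Let $\calP$ be the pinching onto the eigenspaces of $\tau$, and set
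\beq
M_x=\tfrac12\big(\Id+\tau^{-1}\calP(\rho_x)\big).
\eeq
This family lies in $\calM$, since $\calP(\bar\rho)=\bar\rho\le\tau$. The operators $M_x$, $\tau$ and $\calP(\rho_x)$ commute, so
\beq
\tr[\rho_x\log M_x]=\tr[\calP(\rho_x)\log M_x]\ge-S(\calP(\rho_x))-\tr[\rho_x\log\tau]-\log2.
\eeq
The map $\calP$ is an average of $q$ unitary conjugations, so $S(\calP(\rho_x))\le S(\rho_x)+\log q$. Also $-\tr[\bar\rho\log\tau]\ge S(\bar\rho)-\log3$, by nonnegativity of relative entropy. Averaging over $x$ gives
\beq
f(M,\sigma)\ge I(X^k;B^k)-\log(6q),
\eeq
where $B^k$ denotes the truncated outputs. Let $\sigma_i$ be the $i$th marginal of $\sigma$. The $X_i$ are independent and $\chi_d$ is convex in $\sigma$, so
\beq
I(X^k;B^k)\ge\sum_{i=1}^k\chi_d(P,\sigma_i)\ge k\,\chi_d\Big(P,\frac1k\sum_{i=1}^k\sigma_i\Big)\ge kI_d.
\eeq
Thus the right side of \eqref{eq:minimax} is at least $kI_d-\log(6k\log_2d+12)$, which exceeds $kR+4$ for large $k$.

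\begin{thebibliography}{99}

\bibitem{BBT60} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacities of certain channel classes under random coding,'' \emph{Ann. Math. Statist.}, vol.~31, 1960.

\bibitem{Ahl78} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, 1978.

\bibitem{CN88} I.~Csisz\'ar and P.~Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, 1988.

\bibitem{CN91} I.~Csisz\'ar and P.~Narayan, ``Capacity of the Gaussian arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.

\bibitem{AB07} R.~Ahlswede and V.~Blinovsky, ``Classical capacity of classical-quantum arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{ABBN13} R.~Ahlswede, I.~Bjelakovi\'c, H.~Boche, and J.~N\"otzel, ``Quantum capacity under adversarial quantum noise: Arbitrarily varying quantum channels,'' \emph{Commun. Math. Phys.}, vol.~317, 2013.

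\bibitem{BDNW18} H.~Boche, C.~Deppe, J.~N\"otzel, and A.~Winter, ``Fully quantum arbitrarily varying channels: Random coding capacity and capacity dichotomy,'' in \emph{Proc. IEEE ISIT}, 2018, arXiv:1801.04572.

\bibitem{CDS26} M.~Cai, C.~Deppe, and N.~Sangwan, ``Communication with adversarial users: Byzantine models in multi-user information theory,'' arXiv:2611.01678, 2026.

\bibitem{NS25} J.~N\"otzel and F.~Seitz, ``Data transmission over a bosonic arbitrarily varying quantum channel,'' preprint, 2025.

\bibitem{NS26a} J.~N\"otzel and F.~Seitz, ``Transmitting correlation for data transmission over the bosonic arbitrarily varying channel,'' arXiv:2603.02078, 2026.

\bibitem{NS26b} J.~N\"otzel and F.~Seitz, ``Entanglement enabled data transmission over an arbitrarily varying channel,'' arXiv:2605.00132, 2026.

\bibitem{KK14} O.~Kosut and J.~Kliewer, ``Equivalence for networks with adversarial state,'' arXiv:1404.6701, 2014.

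\bibitem{Hughes97} B.~L. Hughes, ``The smallest list for the arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.

\bibitem{Guruswami03} V.~Guruswami, ``List decoding with side information,'' in \emph{Proc. IEEE Conf. Computational Complexity}, 2003.

\bibitem{Langberg04} M.~Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. IEEE FOCS}, 2004.

\bibitem{SG12} A.~D. Sarwate and M.~Gastpar, ``List-decoding for the arbitrarily varying channel under state constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{Poulin05} D.~Poulin, ``Macroscopic observables,'' \emph{Phys. Rev. A}, vol.~71, 022102, 2005.

\bibitem{Ogata13} Y.~Ogata, ``Approximating macroscopic observables in quantum spin systems with commuting matrices,'' \emph{J. Funct. Anal.}, vol.~264, 2013.

\bibitem{WB24} A.~Bene Watts and J.~Bostanci, ``Quantum event learning and gentle random measurements,'' in \emph{Proc. ITCS}, 2024.

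\bibitem{BF10} N.~J. Bouman and S.~Fehr, ``Sampling in a quantum population, and applications,'' in \emph{Proc. CRYPTO}, 2010.

\bibitem{Tropp15} J.~A. Tropp, ``An introduction to matrix concentration inequalities,'' \emph{Found. Trends Mach. Learn.}, vol.~8, 2015.

\bibitem{Hoeffding63} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

\bibitem{GGCH14} V.~Giovannetti, R.~Garc\'ia-Patr\'on, N.~J. Cerf, and A.~S. Holevo, ``Ultimate classical communication rates of quantum optical channels,'' \emph{Nature Photonics}, vol.~8, 2014.

\bibitem{DC01} S.~N. Diggavi and T.~M. Cover, ``The worst additive noise under a covariance constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{Winter16} A.~Winter, ``Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints,'' \emph{Commun. Math. Phys.}, vol.~347, 2016.

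\bibitem{Caves82} C.~M. Caves, ``Quantum limits on noise in linear amplifiers,'' \emph{Phys. Rev. D}, vol.~26, 1982.

\bibitem{DMGH15} G.~De Palma, A.~Mari, V.~Giovannetti, and A.~S. Holevo, ``Normal form decomposition for Gaussian-to-Gaussian superoperators,'' \emph{J. Math. Phys.}, vol.~56, 2015.

\bibitem{HP91} F.~Hiai and D.~Petz, ``The proper formula for relative entropy and its asymptotics in quantum probability,'' \emph{Commun. Math. Phys.}, vol.~143, 1991.

\bibitem{Hayashi02} M.~Hayashi, ``Optimal sequence of quantum measurements in the sense of Stein's lemma in quantum hypothesis testing,'' \emph{J. Phys. A}, vol.~35, 2002.

\bibitem{Sion58} M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, 1958.

\end{thebibliography}

\end{document}
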